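\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{disc}[thm]{Discussion}
\newtheorem{exam}[thm]{Example}
\newtheorem{axioms}[thm]{Axioms}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\epf}{\mathrm{epf}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}

\title[The Largest Persistent Closure Operation]
{The Largest Persistent Closure Operation \\ That Induces Big Cohen-Macaulay Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


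\begin{abstract}
We add persistence to Dietz's axioms for a closure operation and prove that, over complete local domains of residue characteristic $p$, the enlarged list has a largest solution. It is tight closure in characteristic $p$ and extended plus closure in mixed characteristic. We also prove that big Cohen-Macaulay $R^+$-algebras, perfectoid or not, can be amalgamated and base changed.
\end{abstract}

\maketitle

Dietz \cite{D2} isolated seven axioms for a closure operation over a complete local domain $R$, and proved that $R$ carries such an operation exactly when it has a balanced big Cohen-Macaulay module. The aim behind the axioms was to find the counterpart of tight closure in mixed characteristic. Since Andr\'e \cite{A1} proved that big Cohen-Macaulay algebras exist, operations satisfying the axioms have been plentiful, and the difficulty has become one of choice. The axioms alone do not make that choice. Even in characteristic $p$ they allow operations that are not contained in tight closure.

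We show that one more axiom, persistence under local homomorphisms, produces a canonical operation. Among all operations on complete local domains of residue characteristic $p$ that satisfy the eight axioms, there is a largest (Theorem~\ref{main}). It is tight closure in characteristic $p$ and Heitmann's extended plus closure \cite{He2} in mixed characteristic. (For residue fields that are not $F$-finite we adjust Heitmann's definition slightly; see Definition~\ref{epf}.) The two theories thus have a single description, which mentions neither the Frobenius map nor perfectoid rings: \textit{$u$ is in the closure of $I$ if and only if every module-finite extension domain of $R$ has a big Cohen-Macaulay module $B$ with $uB\subseteq IB$}. We also show that every operation satisfying the eight axioms contains plus closure.

The central step concerns an arbitrary big Cohen-Macaulay module $B$ that is also a module over the absolute integral closure $R^+$. Applying the almost purity theorem \cite{BS} to the ring, and not to $B$, we find that $B$ is almost flat. Solidity and the Brian\c{c}on-Skoda theorem then confine the closure defined by $B$ to the extended plus closure.

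In the other direction, we verify the eight axioms for extended plus closure. In doing so we prove that, for a local map $R\to S$, the tensor product over $R^+$ of any big Cohen-Macaulay $R^+$-algebra and any big Cohen-Macaulay $S^+$-algebra maps to a big Cohen-Macaulay $S^+$-algebra (Theorem~\ref{seeds}).

In characteristic $p$, the corresponding statements about algebras are due to Hochster \cite[Theorem 11.1]{Ho} and Dietz \cite[Section 8]{D1}; see also \cite{RG2}. There our upper bound can be deduced quickly from \cite{RG1} by means of the Frobenius map, so the substance of this article lies in mixed characteristic. In that setting, Heitmann and Ma \cite{HM} proved colon-capturing for extended plus closure, and Jiang \cite{J} proved Dietz's axioms for a variant of it. The other results closest to ours concern \textit{perfectoid} big Cohen-Macaulay algebras. These are weakly functorial \cite{A2}, any set of them maps to a common one \cite[Theorem G]{MS}, and large ones compute the extended plus closure of ideals \cite[Section 5]{CLMST}. What is new here is the maximality theorem, together with the removal of the perfectoid hypothesis over $R^+$ and, for closures, of the algebra structure as well.

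The last section compares familiar operations with the axioms and shows that neither persistence nor generalized colon-capturing can be dropped. We do not settle the case of equal characteristic $0$.

\section{The Persistence Axiom and Consequences}

Fix a prime $p$. Let $\cC$ be the category of complete Noetherian local domains of residue characteristic $p$, with local homomorphisms. Throughout, $(R,\m)$ is a ring in $\cC$ of dimension $d$, the modules $N\subseteq M$ are finitely generated over $R$, and $u\in M$. For an $R$-algebra $S$, we write $SN$ for the image of $S\otimes_R N$ in $S\otimes_R M$.

By a \textit{finite extension} of $R$ we mean a subring of $R^+$ that is module-finite over $R$. These rings lie in $\cC$ and form a directed set. Every map $R\to S$ in $\cC$ extends to a map $R^+\to S^+$. The plus closure $N^+_M$ consists of the $u$ with $1\otimes u\in R^+N$.

Big Cohen-Macaulay modules are always balanced: every system of parameters is a regular sequence on them. A sequence is \textit{weakly regular} if it satisfies the definition of a regular sequence, except that the final quotient may be zero. A \textit{big Cohen-Macaulay $R^+$-module} (or algebra) is an $R^+$-module (or algebra) that is big Cohen-Macaulay over $R$. For any $R$-module $B$, put
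$$
N^B_M=\{u\in M : b\otimes u=0 \text{ in } B\otimes_R M/N \text{ for all } b\in B\}.
$$

\begin{axioms}\label{ax}
Suppose that an operation $N\mapsto N^\natural_M$ is given over each ring $R$ in $\cC$. We consider the following conditions.
\begin{enumerate}
\item $N^\natural_M$ is a submodule lying between $N$ and $M$.
\item The operation is idempotent.
\item The operation preserves inclusions between submodules of $M$.
\item $f(N^\natural_M)\subseteq f(N)^\natural_{M'}$ for each linear map $f:M\to M'$.
\item Zero is closed in $M/N$ whenever $N$ is closed in $M$.
\item Both $0$ and $\m$ are closed in $R$.
\item If $k\geq0$, the elements $x_1,\ldots,x_{k+1}$ are part of a system of parameters, $J=(x_1,\ldots,x_k)$, and $f:M\to R/J$ is a surjection sending $v$ to the class of $x_{k+1}$, then $(Rv)^\natural_M\cap\ker f\subseteq (Jv)^\natural_M$.
\item If $R\to S$ is a map in $\cC$ and $u\in N^\natural_M$, then $1\otimes u\in (SN)^\natural_{S\otimes M}$.
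\end{enumerate}
\end{axioms}

Axioms (1)--(7) are those of \cite{D2}, and an operation over one ring that satisfies them is a \textit{Dietz closure}. Axiom (8) is \textit{persistence}. We will use the formal consequences of (1)--(7) in \cite[Section 1]{D2}. The closure is compatible with quotients and finite direct sums, it captures colons, and the map $f$ in Axiom (7) need not be surjective. We also need the following two results.

\begin{thm}[{\cite[Theorem 4.2]{D2}, \cite[Theorem 5.1]{RG1}}]\label{known}
If $B$ is a big Cohen-Macaulay $R$-module, then $N\mapsto N^B_M$ is a Dietz closure. Every Dietz closure over $R$ is contained in a closure of this form.
\end{thm}

\begin{defn}\label{epf}
Let $\fq_R=pR$, unless $R$ has mixed characteristic and its residue field is not $F$-finite, in which case let $\fq_R=\m$. The \textit{extended plus closure} $N^\epf_M$ is the set of $u$ for which there is a nonzero $c\in R$ with
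$$
c^\epsilon\otimes u\in R^+(N+\fq_R^nM)
$$
for all rational $\epsilon>0$ and all $n$.
\end{defn}

When $\fq_R=pR$, this is the definition of \cite{He2}. In characteristic $p$ we have $\fq_R=0$, and $N^\epf_M$ is the tight closure $N^*_M$ by \cite[Theorem 3.1]{HH1}.

The first consequence of persistence is a lower bound. It needs a cancellation property.

\begin{lemma}\label{cancel}
Let $\natural$ be a Dietz closure over $R$, let $M$ be free, and let $t$ be part of a system of parameters. If $tu\in (tN)^\natural_M$, then $u\in N^\natural_M$.
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_r$ be a basis of $M$. In $M\oplus M$, put $w=(u,tu)$ and
$$
L_0=\{(y,ty):y\in N\},\qquad L_j=L_0+\textstyle\sum_{i\leq j}R(e_i,0).
$$
Since $L_r=M\oplus tN$, the hypothesis gives $w\in L_r^\natural$. Let $f_j(a,b)$ be the $j$th coordinate of $ta-b$. Then $f_j$ vanishes on $w$ and on $L_{j-1}$, and it sends $(e_j,0)$ to $t$. By Axiom (7) with $k=0$, applied in $(M\oplus M)/L_{j-1}$, the relation $w\in L_j^\natural$ implies $w\in L_{j-1}^\natural$. Hence $w\in L_0^\natural$. Apply Axiom (4) to the first projection.
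\end{proof}

The ring in the next proof is of a kind familiar from the study of vanishing theorems for maps of Tor; compare \cite[Section 4]{HH3}.

\begin{prop}\label{lower}
If $\natural$ satisfies Axioms \textup{(1)--(8)}, then $N^+_M\subseteq N^\natural_M$.
\end{prop}
\begin{proof}
By mapping a free module onto $M$, we may assume that $M$ is free. Write $u\in N^+_M$ as $\sum s_iy_i$, where $y_i\in N$ and the $s_i$ lie in a finite extension $S$. Set
$$
T=R+(t_1,t_2)S[[t_1,t_2]].
$$
This domain is module-finite over $R[[t_1,t_2]]$, so it lies in $\cC$ and $t_1,t_2$ are part of a system of parameters. Both $t_1s_i$ and $t_2s_i$ are in $T$, and $t_2(t_1s_i)=t_1(t_2s_i)$. Colon-capturing gives $t_1s_i\in(t_1T)^\natural_T$. By Axioms (1), (3), and (4),
$$
t_1u=\sum (t_1s_i)y_i\in (t_1TN)^\natural_{T\otimes M},
$$
and so $u\in(TN)^\natural_{T\otimes M}$ by Lemma~\ref{cancel}. Now apply Axiom (8) to the retraction $T\to R$ that kills $(t_1,t_2)S[[t_1,t_2]]$.
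\end{proof}

\section{Big Cohen-Macaulay $R^+$-Modules}

This section collects some standard facts and then produces the elements on which our flatness argument depends. The \textit{reduced product} of modules $B_i$ indexed by a directed set is $\varinjlim_j\prod_{i\geq j}B_i$.

\begin{lemma}\label{basic}
\textup{(a)} Let $R\subseteq S$ be an integral extension of rings in $\cC$. An $S$-module is big Cohen-Macaulay over $R$ if and only if it is so over $S$.

\textup{(b)} A big Cohen-Macaulay module over a regular local ring is faithfully flat.

\textup{(c)} If $B$ is the product or the reduced product of a nonempty family of big Cohen-Macaulay $R$-modules $B_i$, then $B$ is big Cohen-Macaulay, and $\bigcap_i N^{B_i}_M\subseteq N^B_M$.
\end{lemma}
\begin{proof}
(a) A system of parameters for $R$ is one for $S$, which gives one direction. Conversely, let $B$ be big Cohen-Macaulay over $R$, and let $y_1,\ldots,y_k$ be part of a system of parameters for $S$. The ideal $(y_1,\ldots,y_k)S\cap R$ has height $k$, so it contains a $B$-regular sequence of length $k$. Therefore $H_1(y_1,\ldots,y_k;B)=0$ by \cite[Theorem 1.6.16]{BH}, and $y_k$ is a nonzerodivisor on $B/(y_1,\ldots,y_{k-1})B$. Also $\m_SB\neq B$, because $\m S$ contains a power of $\m_S$.

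(b) See \cite[6.7]{HH2}.

(c) Products and direct limits are exact, and they commute with tensoring by a finitely generated $R$-module. In particular $B/\m B$ is the product or reduced product of the nonzero modules $B_i/\m B_i$.
\end{proof}

An \textit{order function} for $R$ is a valuation $v:R^+\to[0,\infty]$ that is finite on nonzero elements and positive on $\m$. One is obtained by extending a discrete valuation centered on $\m$, or the trivial valuation if $R$ is a field. For a finitely generated ideal $\fb$, we write $v(\fb)$ for the least value of $v$ on $\fb$.

\begin{lemma}\label{solid}
Let $B$ be a big Cohen-Macaulay $R^+$-module, let $\fb$ be a finitely generated ideal of $R^+$, and let $z\in R^+$ satisfy $zB\subseteq\fb B$.

\textup{(a)} The element $z$ is integral over $\fb$. Hence $w(z)\geq w(\fb)$ for every valuation $w:R^+\to[0,\infty]$, even one that is infinite on a nonzero prime.

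\textup{(b)} If $\fb$ contains a power of $p$, then $z^{d+1}\in\fb$.
\end{lemma}
\begin{proof}
(a) Choose a finite extension $S$ that contains $z$ and generators of $\fb$, and let $\fb_0$ be the ideal they generate in $S$. Since $H^d_\m(B)\neq0$, there is a nonzero $S$-linear map $\phi:B\to S$ by \cite[Corollary 2.4]{Ho}. The nonzero ideal $\phi(B)$ satisfies $z\phi(B)\subseteq\fb_0\phi(B)$, and the determinant trick applies.

(b) We may assume that $\fb$ is proper and $d\geq1$. After enlarging $S$, and with it the residue field, $\fb_0$ has a reduction generated by $d$ elements. Adjoining a power of $p$ gives an ideal $\mathfrak c\subseteq\fb$ with $d+1$ generators such that $z^{d+1}$ is integral over $\mathfrak c^{d+1}$. The Brian\c{c}on-Skoda theorem for plus closure says that if an ideal $\mathfrak c$ of a domain $S$ has $r\geq2$ generators, one of which is a power of $p$, then $\ol{\mathfrak c^r}\subseteq\mathfrak cS^+$. This is \cite[Theorem 7.1]{HH3} in characteristic $p$ and \cite[Theorem 2.13]{He1} in mixed characteristic; see also \cite[Section 2]{HM}.
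\end{proof}

\begin{disc}\label{tower}
We attach to $R$ two subrings $A\subseteq A_\infty$ of $R^+$ and an element $g\in A$. Let $K$ be the residue field of $R$.

In characteristic $p$, the Cohen-Gabber theorem (see \cite{KS}) provides a subring $A=K[[x_1,\ldots,x_d]]$ over which $R$ is module-finite and generically \'etale. We let $A_\infty=A^{1/p^\infty}$.

In mixed characteristic, $R$ is module-finite and generically \'etale over a subring $A=V[[x_2,\ldots,x_d]]$, where $V$ is a Cohen ring for $K$. Lift a $p$-basis of $K$ to elements $t_\lambda\in V$. We obtain $A_\infty$ by adjoining compatible systems of $p$-power roots of $p$, of the $x_i$, and of the $t_\lambda$.

In both cases $A_\infty$ is a directed union of complete regular local rings integral over $A$. By Lemma~\ref{basic}(a) and (b),
\begin{center}
\textit{every big Cohen-Macaulay $R^+$-module is flat over $A_\infty$.}
\end{center}
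Choose a nonzero $g\in A$ such that $A_g\to R_g$ is \'etale, and fix compatible $p$-power roots of $g$. Below, $\mu$ denotes the multiplication map of a tensor product.
\end{disc}

\begin{disc}\label{purity}
We recall the form of almost purity that we need. Let $E$ be a perfectoid ring and $g\in E$. The map from $E$ to the perfectoidization of $E/gE$ is surjective \cite[Theorem 7.4]{BS}. Call its kernel $J$. Let $E'$ be a finite, finitely presented $E$-algebra that is \'etale after $g$ is inverted. By \cite[Theorem 10.9]{BS}, $P=E'_\perfd$ is a perfectoid ring, and $E/p^n\to P/p^n$ is almost finite \'etale with respect to $J$ for every $n$. Every map from $E'$ to a perfectoid ring factors through $P$.

In particular, $P/p^n$ is almost projective over $P/p^n\otimes_EP/p^n$. So each $\gamma\in J$ kills the obstruction to splitting $\mu$, and there is an element
$$
e_\gamma\in P/p^n\otimes_EP/p^n\quad\text{with}\quad \mu(e_\gamma)=\gamma\quad\text{and}\quad(\ker\mu)\,e_\gamma=0.
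$$
We also use that perfectoid rings are reduced, and that they are preserved by $p$-completed tensor products and by completion at a finitely generated ideal containing $p$; see \cite[Section 2.1]{CS}.
\end{disc}

\begin{prop}\label{sep}
Use the notation of Discussion~\ref{tower}. Let $q$ be a power of $p$, let $n\geq1$, and put $\ol R=R^+/\fq_A^nR^+$. There is an element $e\in\ol R\otimes_{A_\infty}\ol R$ such that
$$
\mu(e)=g^{1/q}\qquad\text{and}\qquad(r\otimes1)e=(1\otimes r)e\quad\text{for all }r\in R.
$$
\end{prop}
\begin{proof}
Suppose first that $R$ has characteristic $p$. Clearing denominators in the diagonal idempotent of $R_g\otimes_{A_g}R_g$ gives $e_0\in R\otimes_AR$ that is killed by $\ker\mu$ and satisfies $\mu(e_0)=g^{q_0}$ for some power $q_0$ of $p$. With $q_1=qq_0$, take for $e$ the image of the corresponding element of $R^{1/q_1}\otimes_{A^{1/q_1}}R^{1/q_1}$.

Now let $R$ have mixed characteristic. Let $E$ and $\wh{R^+}$ be the $\fq_A$-adic completions of $A_\infty$ and $R^+$. The second is perfectoid because the $p$-adic completion of $R^+$ is. If $K$ is $F$-finite, then $A_\infty$ is $p$-torsion free and the Frobenius map $A_\infty/p^{1/p}\to A_\infty/p$ is bijective, so $E$ is perfectoid. Otherwise $E$ is the $\m_A$-adic completion of $V[p^{1/p^\infty},t_\lambda^{1/p^\infty},x_i^{1/p^\infty}]$, a ring whose $p$-adic completion is perfectoid, and again $E$ is perfectoid.

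Apply Discussion~\ref{purity} to $E'=E\otimes_AR$. The map $E'\to\wh{R^+}$ factors through $P$, so each $e_\gamma$ has an image in $\ol R\otimes_{A_\infty}\ol R$. The $p$-completed tensor product of $\wh{R^+}$ and $E/J$ over $E$ is perfectoid, hence reduced. Since $g$ vanishes in it, so does $g^{1/q}$. Therefore $g^{1/q}=\sum s_j\gamma_j$ in $\ol R$ for some $s_j\in\ol R$ and $\gamma_j\in J$. The element $e=\sum(s_j\otimes1)e_{\gamma_j}$ has the required properties.
\end{proof}

\section{The Axioms Force Containment in Extended Plus Closure}

If $B$ were flat over $R^+$ and $u\in0^B_M$, then the annihilator of $1\otimes u$ in $R^+\otimes M$ would expand to all of $B$. We first show that this is almost the case. We keep the notation of Discussion~\ref{tower}.

\begin{lemma}\label{flat}
Let $B$ be a big Cohen-Macaulay $R^+$-module and let $u\in0^B_M$. Fix $n$, put $\ol R=R^+/\fq_A^nR^+$, and let $\fa\subseteq R^+$ be the annihilator of $1\otimes u\in\ol R\otimes_RM$. Then $g^{1/q}B\subseteq\fa B$ for every power $q$ of $p$.
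\end{lemma}
\begin{proof}
Take $e$ from Proposition~\ref{sep}. The module $\ol R\otimes_{A_\infty}B$ is a module over $\ol R\otimes_{A_\infty}\ol R$, so we can define
$$
\sigma:B\to\ol R\otimes_{A_\infty}B,\qquad\sigma(b)=e\cdot(1\otimes b).
$$
Let $R$ act on the target through the left factor. Then $\sigma$ is $R$-linear, because $(1\otimes r)e=(r\otimes1)e$.

Fix $b\in B$. Since $u\otimes b=0$ in $M\otimes_RB$, we get $u\otimes\sigma(b)=0$ in
$$
M\otimes_R(\ol R\otimes_{A_\infty}B)=(M\otimes_R\ol R)\otimes_{A_\infty}B.
$$
In other words, $\sigma(b)$ is in the kernel of $\theta\otimes B$, where $\theta:\ol R\to M\otimes_R\ol R$ sends $s$ to $u\otimes s$. The kernel of $\theta$ is $\fa\ol R$, and $B$ is flat over $A_\infty$. Hence $\sigma(b)\in\fa\ol R\otimes_{A_\infty}B$. The multiplication map $\ol R\otimes_{A_\infty}B\to B/\fq_A^nB$ sends $\sigma(b)$ to $g^{1/q}b$. As $\fq_A^n\subseteq\fa$, this shows that $g^{1/q}b\in\fa B$.
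\end{proof}

\begin{thm}\label{module}
If $B$ is a big Cohen-Macaulay $R^+$-module, then $N^B_M\subseteq N^\epf_M$. Moreover, one may take $c=g$ in Definition~\ref{epf} for all $B$, $M$, and $N$.
\end{thm}
\begin{proof}
Replacing $M$ by $M/N$, we assume that $N=0$. Let $u\in0^B_M$, fix $n$ and $q$, and define $\fa$ as in Lemma~\ref{flat}.

We first replace $\fa$ by a finitely generated ideal. Let $B'$ be the product of copies of $B$ indexed by the elements of $B$, and let $\beta\in B'$ have $b$ as its $b$th coordinate. By Lemma~\ref{basic}(c), we may apply Lemma~\ref{flat} to $B'$. Thus $g^{1/q}\beta\in\fb B'$ for a finitely generated ideal $\fb\subseteq\fa$, which we may take to contain $p^n$. Reading off coordinates gives
$$
g^{1/q}B\subseteq\fb B.
$$
By Lemma~\ref{solid}(b), we have $g^{(d+1)/q}\in\fb\subseteq\fa$. The ideal $\fa$ does not depend on $q$, so $g^\epsilon\in\fa$ for all $\epsilon>0$. Since $\fq_A\subseteq\fq_R$, it follows that $g^\epsilon\otimes u\in R^+(\fq_R^nM)$.
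\end{proof}

To pass from modules to closure operations we need Axiom (8) only for finite extensions. The closures over different rings need not even be related to one another.

\begin{thm}\label{upper}
Suppose that every finite extension $T$ of $R$ has a Dietz closure for which $1\otimes u$ lies in the closure of $TN$ in $T\otimes M$. Then $u\in N^\epf_M$. In particular, if $\natural$ satisfies Axioms \textup{(1)--(8)}, then $N^\natural_M\subseteq N^\epf_M$.
\end{thm}
\begin{proof}
By Theorem~\ref{known}, each $T$ has a big Cohen-Macaulay module $B_T$ with $u\in N^{B_T}_M$. Let $B$ be the reduced product of the $B_T$. Every element of $R^+$ acts on $B_T$ for all large $T$, so $B$ is an $R^+$-module. By Lemma~\ref{basic}, it is big Cohen-Macaulay and $u\in N^B_M$. Theorem~\ref{module} finishes the proof.
\end{proof}

\section{Extended Plus Closure Satisfies the Axioms}

We will build algebras by inverting sequences of small elements, a device due to Gabber \cite{Ga}. In the next lemma, $(R,\m)$ may be any Noetherian local ring.

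\begin{lemma}\label{gabber}
Let $D$ be an $R$-algebra on which some system of parameters is weakly regular. Let $W$ be a multiplicative system of sequences $(c_n)$ in $D$, each of which has infinitely many terms outside $\m D$. Let $D_W$ be the $\m$-adic completion of
$$
D'=W^{-1}\Big(\prod_nD\Big/\bigoplus_nD\Big).
$$
Then $D_W$ is a $D$-algebra that is big Cohen-Macaulay over $R$. If $\xi\in D\otimes M$ satisfies $c_n\xi\in\m^n(D\otimes M)$ for some $(c_n)\in W$ and all $n$, then $\xi$ vanishes in $D_W\otimes M$.
\end{lemma}
\begin{proof}
The given parameters are weakly regular on $D'$. If $\m D'=D'$, then some sequence in $W$ has almost all its terms in $\m D$, contrary to hypothesis. So the parameters form a regular sequence on $D'$, and the completion is a balanced big Cohen-Macaulay algebra by \cite[Corollary 8.5.3]{BH}.

Let $y_1,\ldots,y_r$ generate $M$, and write $c_n\xi=\sum_ja_{jn}\otimes y_j$ with $a_{jn}\in\m^nD$. Tensoring with $M$ commutes with products, so $(c_n)\xi=\sum_j(a_{jn})_n\otimes y_j$ in $D'\otimes M$. Each sequence $(a_{jn})_n$ lies in every $\m^kD'$ and therefore vanishes in $D_W$, while $(c_n)$ is a unit there.
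\end{proof}

\begin{prop}\label{algebra}
Let $v$ be an order function for $R$. There is a big Cohen-Macaulay $R^+$-algebra $\cB$ such that, for all $N\subseteq M$ and $u\in M$, the following are equivalent:

\textup{(a)} $u\in N^\epf_M$;

\textup{(b)} there are $c_n\in R^+$ with $v(c_n)\to0$ and $c_n\otimes u\in R^+(N+\m^nM)$ for all $n$;

\textup{(c)} $u\in N^\cB_M$.
\end{prop}
\begin{proof}
A big Cohen-Macaulay $R^+$-algebra $D$ exists by \cite{HH2} in characteristic $p$ and by \cite{A2} or \cite{Bh} in mixed characteristic. Let $W$ consist of the images of all sequences $(c_n)$ in $R^+$ with $v(c_n)\to0$. If $c_n\in\m D$, then $v(c_n)\geq v(\m)>0$ by Lemma~\ref{solid}(a). So Lemma~\ref{gabber} applies, and we put $\cB=D_W$.

It is clear that (a) implies (b). Lemma~\ref{gabber}, applied to $M/N$, shows that (b) implies (c). Theorem~\ref{module} shows that (c) implies (a).
\end{proof}

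It remains to establish persistence. We do this by transporting algebras, first along surjections and then along injections. The first argument follows the characteristic $p$ pattern of \cite[Section 8]{D1}.

\begin{lemma}\label{surj}
Let $Q$ be a prime of $R^+$ and let $B$ be a big Cohen-Macaulay $R^+$-algebra. Then $B/QB$ maps to a big Cohen-Macaulay $R/(Q\cap R)$-algebra.
\end{lemma}
\begin{proof}
Recall that $R^+/Q=(R/(Q\cap R))^+$. If $Q\neq0$, then going-down over the normalization of $R$ yields a prime inside $Q$ whose contraction to $R$ has height one. By induction on $d$, we may assume that $Q\cap R$ has height one. Let $w$ be an order function for $R/(Q\cap R)$, viewed as a valuation on $R^+$.

Fix a finite extension $T$, and put $P=Q\cap T$, a prime of height one. Choose a nonzero $x\in P$ and extend it to a system of parameters $x,z_2,\ldots,z_d$ for $T$. Choose $y\in T\setminus P$ in all the other minimal primes of $xT$. Since $R^+$ is normal,
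$$
\mathfrak r=\sqrt{xR^+}=\bigcup_qx^{1/q}R^+,
$$
and $y^{1/p^n}P\subseteq\mathfrak r$ for all $n$. By Lemma~\ref{basic}(a), the sequence $z_2,\ldots,z_d$ is weakly regular on each $B/x^{1/q}B$, and so on the direct limit $D=B/\mathfrak rB$.

Let $W$ consist of the sequences $(y^{k/p^n})_n$ for $k\geq0$. If $y^{k/p^n}\in\m_TD$, then $y^{k/p^n}\in(\m_T,x^{1/q})B$ for some $q$. Since $w(x)=\infty$, Lemma~\ref{solid}(a) gives $kw(y)/p^n\geq w(\m_T)>0$. As $w(y)$ is finite, this fails for large $n$. Thus Lemma~\ref{gabber} applies over $T/xT$. The resulting $B$-algebra $C_T=D_W$ is complete and is killed by $P$, and $z_2,\ldots,z_d$ is a regular sequence on it. By \cite[Corollary 8.5.3]{BH}, it is big Cohen-Macaulay over $T/P$, and hence over $R/(Q\cap R)$.

The reduced product of the $C_T$ is a big Cohen-Macaulay $R/(Q\cap R)$-algebra. It receives a map from $B$ that kills $Q$.
\end{proof}

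\begin{thm}\label{seeds}
Let $R\to S$ be a map in $\cC$, and extend it to $R^+\to S^+$. If $B$ is a big Cohen-Macaulay $R^+$-algebra and $C$ is a big Cohen-Macaulay $S^+$-algebra, then $B\otimes_{R^+}C$ maps to a big Cohen-Macaulay $S^+$-algebra. In particular, any set of big Cohen-Macaulay $R^+$-algebras maps to a common one.
\end{thm}
\begin{proof}
By Lemma~\ref{surj}, applied to the kernel of $R^+\to S^+$, we may assume that this map is injective. Let $\n$ be the maximal ideal of $S$, and let $w$ be an order function for $S$.

Fix a finite extension $T$ of $R$, and choose $A$, $A_\infty$, and $g$ for $T$ as in Discussion~\ref{tower}. Put $D=B\otimes_{A_\infty}C$, regarded as an $S$-algebra through $C$. Since $D$ is flat over $C$, every system of parameters for $S$ is weakly regular on $D$. Large powers of $\fq_A$ lie in $\m^nT$. So Proposition~\ref{sep} provides $e_n\in D$ such that
$$
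(t\otimes1-1\otimes t)e_n\in\n^nD\quad\text{for all }t\in T,
$$
and such that $e_n$ maps to $1\otimes g^{1/p^n}$ in $B\otimes_{R^+}C/\n C$.

We claim that, for fixed $k$, we have $e_n^k\notin\n D$ for large $n$. Suppose that $e_n^k\in\n D$, and let $z$ be the class of $g^{k/p^n}$ in $C/\n C$. Then $1\otimes z=0$ in $B\otimes_{R^+}C/\n C$. This already holds in $B\otimes_{T'}L$ for some finite extension $T'$ of $R$ and some finitely generated $T'$-submodule $L$ of $C/\n C$ containing $z$. The module $L$ has finite length. By Theorem~\ref{module} over $T'$, there is a nonzero $c\in T'$ with $c^\epsilon\otimes z=0$ in $R^+\otimes_{T'}L$ for all $\epsilon>0$. Mapping to $C/\n C$ gives $c^\epsilon g^{k/p^n}\in\n C$. By Lemma~\ref{solid}(a) for $S$,
$$
\epsilon\,w(c)+\frac{k}{p^n}\,w(g)\geq w(\n)>0.
$$
The values $w(c)$ and $w(g)$ are finite because $R^+\to S^+$ is injective. Letting $\epsilon$ tend to $0$ bounds $n$, which proves the claim.

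Apply Lemma~\ref{gabber} over $S$ to the sequences $(e_n^k)_n$. We obtain a big Cohen-Macaulay $S$-algebra $D_T$ that receives maps from $B$ and $C$, and these maps agree on $T$. In the reduced product of the $D_T$ they agree on all of $R^+$. This proves the first assertion.

With $S=R$, it follows that any finitely many big Cohen-Macaulay $R^+$-algebras map to a common one. For an arbitrary set, take the reduced product over its finite subsets.
\end{proof}

We can now assemble the characterization.

\begin{thm}\label{main}
Extended plus closure satisfies Axioms \textup{(1)--(8)}, and every operation $\natural$ that satisfies them obeys
$$
N^+_M\subseteq N^\natural_M\subseteq N^\epf_M.
$$
Moreover, the following are equivalent for $u\in M$:

\textup{(a)} $u\in N^\epf_M$;

\textup{(b)} $u\in N^B_M$ for some big Cohen-Macaulay $R^+$-algebra $B$;

\textup{(c)} $u\in N^B_M$ for some big Cohen-Macaulay $R^+$-module $B$;

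\textup{(d)} every finite extension $T$ of $R$ has a big Cohen-Macaulay module $B$ with $u\in N^B_M$;

\textup{(e)} every finite extension $T$ of $R$ has a Dietz closure for which $1\otimes u$ lies in the closure of $TN$.
\end{thm}
\begin{proof}
By Proposition~\ref{algebra}, extended plus closure is the closure defined by $\cB$. It therefore satisfies Axioms (1)--(7) by Theorem~\ref{known}. Given $R\to S$ in $\cC$, Theorem~\ref{seeds} maps $\cB$ compatibly to a big Cohen-Macaulay $S^+$-algebra $C$. If $u\in N^\epf_M$, then $1\otimes u\in(SN)^C_{S\otimes M}$, which lies in $(SN)^\epf_{S\otimes M}$ by Theorem~\ref{module}. This is Axiom (8). The two containments are Proposition~\ref{lower} and Theorem~\ref{upper}.

Proposition~\ref{algebra} shows that (a) implies (b), and (b) trivially implies (c). Next, (c) implies (d) by Lemma~\ref{basic}(a), and (d) implies (e) by Theorem~\ref{known}. Finally, (e) implies (a) by Theorem~\ref{upper}.
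\end{proof}

\section{Common Closure Operations and Persistence}

We close by locating some familiar operations relative to Theorem~\ref{main}.

\begin{exam}
The $p$-adic completion of $R^+$ is big Cohen-Macaulay \cite{HH2,Bh}. Every map in $\cC$ extends to these algebras, so the closure that they define satisfies Axioms (1)--(8). It agrees with plus closure whenever a power of $p$ kills $M/N$. For such modules the lower bound in Theorem~\ref{main} is therefore attained.

In characteristic $p$, then, plus closure is the smallest solution of the axioms and tight closure is the largest. All solutions agree on parameter ideals by Smith's theorem \cite{Sm}. That tight closure and plus closure can differ was shown by Brenner and Monsky \cite{BM}.
\end{exam}

\begin{exam}
Let $B$ be any big Cohen-Macaulay $R^+$-algebra, and suppose that $\eta\in H^d_\m(R)$ vanishes in $H^d_\m(B)$. Then $1\otimes\eta=0$ in $B\otimes L$ for a submodule $L\subseteq H^d_\m(R)$ of finite length. By Theorem~\ref{module} and Proposition~\ref{algebra}, the class $\eta$ is killed by every $g^\epsilon$ in $H^d_\m(R^+)$, and it vanishes in $H^d_\m(\cB)$. So among the parameter test modules $\tau_B(\omega_R)$ of \cite{MS}, as $B$ ranges over all big Cohen-Macaulay $R^+$-algebras, $\tau_\cB(\omega_R)$ is the smallest.
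\end{exam}

\begin{exam}
Axiom (8) cannot be omitted; compare \cite{RG1}. Let $V$ be $\mathbb F_p$ or $\mathbb Z_p$, let $R=V[[s^2,st,t^2]]$, and let $B$ be the odd part of $V[[s,t]]$. Then $B$ is a maximal Cohen-Macaulay module and $stB\subseteq(s^2,t^2)B$. Thus $st$ lies in a Dietz closure of $(s^2,t^2)$. Over a regular ring $\cB$ is faithfully flat, so extended plus closure is trivial there. Persistence along $R\to V[[s,t]]$ now shows that $st\notin(s^2,t^2)^\epf$.
\end{exam}

\begin{exam}
Axiom (7) cannot be weakened to ordinary colon-capturing. Say that $u$ is in the \textit{regular closure} of $N$ if $1\otimes u\in SN$ for every map in $\cC$ from $R$ to a regular ring $S$. This operation satisfies Axioms (1)--(6) and (8). It contains extended plus closure, so it captures colons.

A known example shows that it is strictly larger. Let $R=\mathbb F_p[[x,y,z]]/(x^3+y^3+z^3)$ with $p\neq3$. A rational map from a regular scheme over $\mathbb F_p$ to a smooth projective curve of genus one is a morphism. Hence $(x,y,z)S$ is principal for every regular $S$ as above, and it equals its reduction $(x,y)S$. So $z$ is in the regular closure of $(x,y)$, while $(x,y)^*=(x,y,z^2)$.
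\end{exam}

\begin{exam}
Solid closure satisfies Axioms (1)--(6) and (8), and it contains the closure defined by $\cB$; see \cite{Ho} and \cite[Section 5]{D2}. By Theorem~\ref{main}, it satisfies Axiom (7) throughout $\cC$ if and only if it coincides with extended plus closure throughout $\cC$.
\end{exam}

In equal characteristic $0$, the proof of Proposition~\ref{lower} is unchanged, but we have no substitute for Proposition~\ref{sep}. We do not know whether Axioms (1)--(8) have a largest solution there.

\end{document}
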